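\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ai}{\mathrm{Ai}}

\begin{document}

\title{Superselection and supersymmetry breaking in a supersymmetric mechanical system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the decoherence of the fermion in Witten's supersymmetric (SUSY) quantum mechanics for every polynomial superpotential of degree $d\ge2$, without the harmonic approximation. When the unobserved boson is spread over many levels, it imposes a superselection rule on the fermion if and only if SUSY is unbroken. If SUSY is broken, the largest surviving coherence is $2d\,\Gamma(\frac12+\frac1{2d})^2/\Gamma(\frac1{2d})^2$, whatever the coefficients of the superpotential. For a far displaced wave packet of any shape we obtain the decoherence factor explicitly, with an error that vanishes uniformly for times up to any power of the displacement. No revival occurs in this range if the packet is wider than a threshold, which we show to be sharp. For the quadratic superpotential the decoherence factor of such a packet settles at $8\pi^2/\Gamma(1/4)^4\approx0.457$.

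\textbf{PACS numbers: 11.30.Pb, 03.65.Yz, 03.65.Sq}
\end{abstract}

\maketitle

Supersymmetry (SUSY) entered physics as a symmetry between the bosons and fermions of a relativistic field theory \cite{WZ}. Since no SUSY partner has been seen, a realistic theory has to break it, and Witten introduced SUSY quantum mechanics to study how this happens \cite{Witten,CKS}. In his model a polynomial superpotential of odd degree leaves SUSY unbroken, while one of even degree breaks it. This distinction concerns the ground state. Here we show that it also decides, at high excitation, whether a fermion loses all of its coherence to an unobserved partner.

An environment that records a quantum number suppresses interference between the values of that number, and so induces a superselection rule \cite{Zurek}. Shi, Song and Sun \cite{SSS} proposed that the boson of Witten's model is such an environment for the fermion. They replaced the two partner potentials by parabolas and found, for a quadratic superpotential, a decoherence factor that decays and revives periodically. That calculation leaves open whether the rule holds in the model itself, and whether revivals survive the anharmonicity.

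Later work addressed neighboring questions. The entanglement of SUSY eigenstates was studied in Refs.~\cite{CGP,LT}. In particular, Laba and Tkachuk \cite{LT} expressed the overlap of two partner eigenstates through the mean superpotential, an identity we use below. Campbell, Fogarty and Busch \cite{CFB} found exact revivals in quenches from the infinite well to its partners, and left other superpotentials open. Outside SUSY, Prosen and \v{Z}nidari\v{c} \cite{PZ} showed semiclassically that a perturbation with zero time average freezes the fidelity on a temporary plateau, given by an average over the classical angle. Our plateau is of this type, but SUSY makes it permanent. Equilibration is known to follow from a large effective dimension if one assumes control of all degeneracies among energy gaps \cite{equil}. We adapt that argument so that no such assumption is needed.

We prove four statements. Statement (I) gives the mean of the decoherence factor and bounds its fluctuations for every initial state. Statement (II) settles the superselection question, with the optimal constant. Statement (III) gives the time dependence for wave packets, and (IV) shows that its condition on the width is sharp.

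In units $\hbar=2m=1$ the Hamiltonian on $L^2(\mathbb R)\otimes\mathbb C^2$ is $H=P^2+W^2+W'\sigma_3$. Its two blocks are
\begin{equation}
H_+=AA^\dagger=P^2+V_+,\qquad H_-=A^\dagger A=P^2+V_-,
\end{equation}
with $A=\dd/\dd x+W$ and $V_\pm=W^2\pm W'$. Throughout, $W=cx^d+\cdots$ is a real polynomial of degree $d\geq2$. (For $d=1$ the blocks differ by a constant and nothing decoheres.) We take $c>0$, since $W\to-W$ only exchanges the blocks. Then $H_+$ has no zero mode, and the zero mode $\exp(-\int W)$ of $H_-$ is normalizable exactly when $d$ is odd.

Let the fermion start in $C_+|+\rangle+C_-|-\rangle$ and the boson in any pure or mixed state $\rho$. After the boson is traced out, the fermion populations are constant and the off-diagonal element is $C_-C_+^*D(t)$, where
\begin{equation}
D(t)=\mathrm{Tr}\left(\rho\,e^{iH_+t}e^{-iH_-t}\right)
\end{equation}
is the decoherence factor of Ref.~\cite{SSS}.

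Let $E_0<E_1<\cdots$ be the levels of $H_-$, and let $\psi_n$ be its real normalized eigenfunctions, positive near $x=+\infty$. The functions $\chi_n=A\psi_n/\sqrt{E_n}$ with $E_n>0$ form an orthonormal eigenbasis of $H_+$. We put $\chi_0=0$ if $E_0=0$, and define
\begin{equation}
O_{mn}=\langle\chi_m|\psi_n\rangle,\qquad p_n=\langle\psi_n|\rho|\psi_n\rangle,\qquad q_m=\langle\chi_m|\rho|\chi_m\rangle .
\end{equation}
The effective numbers of occupied levels are $N_-=1/\sum p_n^2$ and $N_+=1/\sum q_m^2$. Inserting both bases gives $D=\sum_{k\in\mathbb Z}D_k$, with
\begin{equation}
D_k(t)=\sum_n\langle\psi_n|\rho|\chi_{n+k}\rangle\,O_{n+k,n}\,e^{i(E_{n+k}-E_n)t}.
\label{Dk}
\end{equation}

To control this series we use one known fact about the spectrum. For a real polynomial potential of degree $2d$ with positive leading coefficient, the levels have a complete asymptotic expansion \cite{HR}: for every $J$,
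\begin{equation}
E_n=\sum_{j=0}^{J-1}e_j\,n^{\gamma-j/(d+1)}+O\!\left(n^{\gamma-J/(d+1)}\right),\qquad\gamma=\frac{2d}{d+1}\in(1,2).
\label{HR}
\end{equation}
The coefficient $e_0>0$ is fixed by Weyl's law $\pi n\sim\int(E_n-c^2x^{2d})_+^{1/2}\dd x$. Here $\sim$ means that the ratio tends to one, and $\asymp$ will mean that it stays between positive constants. Let $\omega_n=E_{n+1}-E_n$, and let $x_n$ be the largest root of $V_-(x)=E_n$. Taking differences in Eq.~(\ref{HR}) with $J$ large, we get
\begin{equation}
\omega_n\sim\frac{\gamma E_n}{n}\sim\frac{\Omega\sqrt{E_n}}{x_n},\qquad
\omega_{n+1}-\omega_n\sim\frac{(\gamma-1)\omega_n}{n},\qquad
x_{n+1}-x_n\sim\frac{x_n}{(d+1)n},
\label{gaps}
\end{equation}
where
\begin{equation}
\frac{2\pi}{\Omega}=\int_{-1}^1\frac{\dd y}{\sqrt{1-y^{2d}}}=\frac2\gamma\int_{-1}^1\sqrt{1-y^{2d}}\,\dd y .
\end{equation}

We first show that the matrix $O$ is concentrated near its diagonal. Since $H_+-H_-=2W'$, we have $(E_m-E_n)O_{mn}=2\langle\chi_m|W'|\psi_n\rangle$. Parseval's identity then gives
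\begin{equation}
\sum_m(E_m-E_n)^2O_{mn}^2=4\|W'\psi_n\|^2,\qquad
\sum_n(E_m-E_n)^2O_{mn}^2=4\|W'\chi_m\|^2 .
\end{equation}
Because $V_\pm\ge\frac12c^2x^{2d}-\mathrm{const}$, the mean of $x^{2d}$ in $\psi_n$ or $\chi_n$ is $O(1+E_n)$. By Jensen's inequality the mean of $W'^2$ is $O((1+E_n)^{1-1/d})=O((1+n)^{2\gamma-2})$. On the other hand $\omega_n\asymp(1+n)^{\gamma-1}$, so $|E_m-E_n|\asymp|m-n|(1+\max(m,n))^{\gamma-1}$. Hence there is a constant $B$, depending only on $W$, such that
\begin{equation}
\sup_n\sum_m(m-n)^2O_{mn}^2\le B,\qquad\sup_m\sum_n(m-n)^2O_{mn}^2\le B .
\label{band}
\end{equation}
Positivity of $\rho$ gives $|\langle\psi_n|\rho|\chi_m\rangle|^2\le p_nq_m$. By the Cauchy--Schwarz inequality, the moduli of the terms of $D_k$ add up to at most $s_k=(\sum_np_nO_{n+k,n}^2)^{1/2}$, and $\sum_kk^2s_k^2\le B$. Thus the double series converges absolutely, and for all states and all times
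\begin{equation}
\sum_{|k|>k_0}|D_k(t)|\le\sqrt{2B/k_0}.
\label{tail}
\end{equation}

We denote the infinite-time average by a bar. The levels are simple, so $\overline D=D_0$. Also $\int\psi_n\psi_n'\,\dd x=0$, which gives the identity $O_{nn}=\langle\psi_n|W|\psi_n\rangle/\sqrt{E_n}$ of Ref.~\cite{LT}.

To bound the fluctuations, note from Eq.~(\ref{gaps}) that $\omega_n$ increases strictly from some index $n_0$ on. For fixed $k\ne0$, the terms of $D_k$ with $\min(n,n+k)\ge n_0$ therefore have distinct frequencies. No frequency occurs in $D_k$ more than $n_0+1$ times, so
\begin{equation}
\overline{|D_k|^2}\le(n_0+1)\sum_np_nq_{n+k}O_{n+k,n}^2 .
\end{equation}
Resonances between different $k$ do no harm, because $|D-D_0|^2\le\frac{\pi^2}3\sum_kk^2|D_k|^2$ at every time. Finally, the Cauchy--Schwarz inequality and Eq.~(\ref{band}) give $\sum_{m,n}(m-n)^2O_{mn}^2p_nq_m\le B/\sqrt{N_+N_-}$. This proves the first statement.

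(I) \emph{For every initial state of the boson,}
\begin{equation}
\overline D=\sum_{E_n>0}\frac{\langle\psi_n|W|\psi_n\rangle}{\sqrt{E_n}}\,\langle\psi_n|\rho|\chi_n\rangle,\qquad
\overline{|D-\overline D|^2}\le\frac{\pi^2(n_0+1)B}{3\sqrt{N_+N_-}} .
\label{I}
\end{equation}

To evaluate the mean we need the overlaps at large $n$. They will be expressed through one classical orbit. Let $y(\theta)$ solve $\Omega^2y''=-4d\,y^{2d-1}$ with $y(0)=1$ and $y'(0)=0$. It is even, has period $2\pi$, and satisfies $\frac14\Omega^2y'^2+y^{2d}=1$. The classical counterpart of $A^\dagger/\sqrt E$ on this orbit is the pure phase
\begin{equation}
Z(\theta)=y(\theta)^d-\tfrac i2\Omega\,y'(\theta)=\sum_k\xi_ke^{ik\theta}.
\label{Z}
\end{equation}
The coefficients $\xi_k$ are real and absolutely summable, and $\sum\xi_k=Z(0)=1$. The mean $\kappa_d=\xi_0$ is a beta integral:
\begin{equation}
\kappa_d=\frac{\Omega}{2\pi}\int_{-1}^1\frac{y^d\,\dd y}{\sqrt{1-y^{2d}}}=
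\begin{cases}
0,&d\text{ odd},\\[2pt]
2d\,\Gamma(\frac12+\frac1{2d})^2/\Gamma(\frac1{2d})^2,&d\text{ even}.
\end{cases}
\label{kappa}
\end{equation}

Now rescale the eigenfunctions by setting
\begin{equation}
u_n(y)=\sqrt{x_n}\,\psi_n(x_ny),\qquad v_n(y)=\frac{V_-(x_ny)}{E_n},\qquad h_n=\frac1{x_n\sqrt{E_n}}\asymp\frac1n .
\end{equation}
Then $h_n^2u_n''=(v_n-1)u_n$, and the coefficients of $v_n$ tend to those of $y^{2d}$. Fix a small $\delta>0$. For large $n$ the only zero of $v_n-1$ in $[-1+\delta,\infty)$ is the simple zero $y=1$. Let $\zeta_n$ be the smooth increasing function with $\zeta_n\zeta_n'^2=v_n-1$ and $\zeta_n(1)=0$. Olver's turning point theorem \cite{Olver} represents the decaying solution on this half-line as
\begin{equation}
u_n(y)=a_nh_n^{-1/6}\zeta_n'(y)^{-1/2}\left[\Ai\!\left(h_n^{-2/3}\zeta_n(y)\right)+\varepsilon_n(y)\right],\qquad a_n>0.
\label{Airy}
\end{equation}
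Here $\varepsilon_n=O(h_n)$ uniformly, and both $\varepsilon_n$ and $h_n\varepsilon_n'$ are $O(h_n^{7/6})$ on compact subsets of $(-1,1)$. These bounds require the variation of Olver's error-control function to be bounded in $n$. This holds because $\zeta_n$ converges with all derivatives on compact sets, and the derivative of that function is uniformly $O(y^{-d-2})$ at infinity. On compact subsets of $(-1,1)$ the asymptotics of $\Ai$ now give
\begin{align}
u_n&=a_n\pi^{-1/2}(1-y^{2d})^{-1/4}\,[\sin\Phi_n+o(1)],\notag\\
h_nu_n'&=-a_n\pi^{-1/2}(1-y^{2d})^{1/4}\,[\cos\Phi_n+o(1)],
\label{WKB}
\end{align}
where $\Phi_n=\frac\pi4+\int_x^{x_n}\sqrt{E_n-V_-}\,\dd x'$ and $x=x_ny$.

The constant $a_n$ is fixed by normalization. The probability measures $u_n^2\dd y$ have bounded moments of order $2d$, so they are tight. For any test function $g$, the differential equation implies
\begin{equation}
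\int\left[4(v_n-1)g'+2v_n'g\right]u_n^2\,\dd y=h_n^2\int g'''u_n^2\,\dd y .
\end{equation}
Every weak limit $\mu$ therefore obeys $\int[(y^{2d}-1)g'+d\,y^{2d-1}g]\,\dd\mu=0$. On each of the three intervals separated by $y=\pm1$, this makes $\mu$ a multiple of $|1-y^{2d}|^{-1/2}\dd y$. The moment bound excludes the two outer pieces. The inner piece satisfies the identity by itself, since the integrand is then proportional to $(g\sqrt{1-y^{2d}})'$. Atoms at $\pm1$ would leave terms in $g(\pm1)$, so there are none. Hence
\begin{equation}
u_n^2\,\dd y\longrightarrow\frac{\Omega}{2\pi}\,\frac{\mathbf 1_{|y|<1}\,\dd y}{\sqrt{1-y^{2d}}} .
\label{mu}
\end{equation}
An integration by parts shows that $e^{2i\Phi_n}$ tends weakly to zero. Comparing Eqs.~(\ref{WKB}) and (\ref{mu}), we find $a_n^2\to\Omega$.

Fix $k$ and consider $O_{n+k,n}=\int\chi_{n+k}\psi_n\,\dd x$. By Eq.~(\ref{mu}) and the Cauchy--Schwarz inequality, the contribution of $|x|>(1-\delta)x_n$ vanishes as $n\to\infty$ and then $\delta\to0$. In the remaining region, differentiating the action with respect to energy and using Eq.~(\ref{gaps}) gives, uniformly at $x=x_ny$,
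\begin{equation}
\Phi_{n+k}-\Phi_n\to k\theta,\qquad\theta=\frac\Omega2\int_y^1\frac{\dd s}{\sqrt{1-s^{2d}}}\in(0,\pi).
\end{equation}
This $\theta$ is the angle in Eq.~(\ref{Z}). Applying $A$ to $\psi_{n+k}$ and using Eq.~(\ref{WKB}), we also have
\begin{equation}
\sqrt{x_n}\,\chi_{n+k}(x_ny)=\sqrt{\frac\Omega\pi}\;\frac{y^d\sin\Phi_{n+k}-\sqrt{1-y^{2d}}\cos\Phi_{n+k}+o(1)}{(1-y^{2d})^{1/4}} .
\end{equation}
We multiply by $u_n$ and integrate. The terms containing $e^{\pm2i\Phi_n}$ drop out, leaving
\begin{equation}
\lim_{n\to\infty}O_{n+k,n}=\frac1\pi\int_0^\pi\left[y^d\cos k\theta+\sqrt{1-y^{2d}}\,\sin k\theta\right]\dd\theta=\xi_k .
\label{limit}
\end{equation}

Next we apply these results to a boson released from a large displacement $L$,
\begin{equation}
\rho=|\phi\rangle\langle\phi|,\qquad\phi(x)=w^{-1/2}f\!\left(\frac{x-L}{w}\right),\qquad L^{-(2d-1)/3}\ll w\ll L .
\label{packet}
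\end{equation}
The profile $f$ is any fixed normalized function in $L^2(\mathbb R)$. The width $w$ may be constant or depend on $L$, and $\ll$ means that the ratio tends to zero as $L\to\infty$. Let $\nu$ be the largest $n$ with $x_n\le L$, and put
\begin{equation}
\omega=\omega_\nu,\qquad\Delta=\frac{(d+1)\nu w}{L},\qquad
\tau=\frac{L}{(d-1)\omega w}=\frac{\nu}{(\gamma-1)\omega\Delta}.
\end{equation}
Then $\nu\asymp L^{d+1}$, $\omega\sim\Omega cL^{d-1}$ and $\nu^{1/3}\ll\Delta\ll\nu$.

Assume for now that $f$ is smooth and supported in $[-R,R]$. We call the range $|n-\nu|\le R\Delta$ the window. In it, Eq.~(\ref{gaps}) gives $(x_n-L)/w=(n-\nu)/\Delta+o(1)$ uniformly. From Eq.~(\ref{Airy}),
\begin{equation}
\langle\psi_n|\phi\rangle=a_n\sqrt{\frac{x_nh_n}{w}}\left[\int h_n^{-2/3}\Ai(h_n^{-2/3}\zeta)\,G(\zeta)\,\dd\zeta+O(h_n^{1/3})\right],
\end{equation}
where $G(\zeta_n(y))=\zeta_n'(y)^{-3/2}f((x_ny-L)/w)$. As a function of $L\zeta/w$, $G$ has uniformly bounded support and derivatives. The Airy kernel in the integral has the Fourier transform $\exp(ih_n^2s^3/3)$, so the integral equals $G(0)+O(h_n^2L^3/w^3)$. The error is $O(\nu/\Delta^3)=o(1)$. Since $\zeta_n'(1)^3=v_n'(1)\to2d$ and $\Omega x_nh_n/(2dw)\sim1/\Delta$, we obtain
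\begin{equation}
\langle\psi_n|\phi\rangle=F_n+o(\Delta^{-1/2}),\qquad F_n=\Delta^{-1/2}f\!\left(\frac{n-\nu}\Delta\right),
\end{equation}
uniformly in the window. As $\sum|F_n|^2\to1$, the probability outside the window tends to zero. Thus the sequence $\langle\psi_n|\phi\rangle$ equals $F+o(1)$ in $\ell^2$.

The same is true of $\langle\chi_m|\phi\rangle=\sum_nO_{mn}\langle\psi_n|\phi\rangle$. Since $O$ is an isometry, it suffices to show that $OF=F+o(1)$. Let $O^{(k)}$ be the part of $O$ with $m-n=k$. By Eq.~(\ref{limit}) and the smoothness of $f$, $O^{(k)}F=\xi_kF+o(1)$ for each $k$. By Eq.~(\ref{band}), $\sum_{|k|>k_0}\|O^{(k)}F\|\le\sqrt{2B/k_0}\,\|F\|$. The claim follows from $\sum\xi_k=1$. Inserting both sets of amplitudes in Eq.~(\ref{Dk}), we find for each $k$, uniformly in $t\in\mathbb R$,
\begin{equation}
D_k(t)=\xi_kS_k(t)+o(1),\qquad S_k(t)=\sum_n|F_n|^2e^{i(E_{n+k}-E_n)t}.
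\label{Sk}
\end{equation}

We can now decide the superselection question. For any state, Eq.~(\ref{I}) and $N_+\geq1$ give
\begin{equation}
\overline{|D|^2}\le\sum_np_nO_{nn}^2+O(N_-^{-1/2}).
\end{equation}
Since $p_n\le N_-^{-1/2}$ and $O_{nn}\to\kappa_d$, the right side tends to $\kappa_d^2$ as $N_-\to\infty$, uniformly in the state. The packets attain this value, because for them $N_-\to\infty$ and $\overline D=D_0\to\kappa_d$. We have proved the second statement.

(II) \emph{For every polynomial superpotential of degree $d\ge2$,}
\begin{equation}
\lim_{N\to\infty}\ \sup_{\rho:\,N_-\ge N}\ \overline{|D|^2}=\kappa_d^2 .
\label{II}
\end{equation}
\emph{Thus all boson states spread over many levels decohere the fermion completely if and only if SUSY is unbroken.}

The spread cannot be replaced by high energy alone. For a single level $\psi_n$ one has $\overline{|D|^2}=\sum_mO_{mn}^4$, which tends to $\sum_k\xi_k^4>0$ for every $d$.

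A time average does not say when decoherence sets in, and it does not exclude rare revivals. For this we evaluate $S_k(t)$ at individual times. Let
\begin{equation}
\Lambda(s)=\int|f(x)|^2e^{isx}\,\dd x ,
\end{equation}
and assume $w\gg L^{-(d-1)/2}$, which is equivalent to $\epsilon=\sqrt\nu/\Delta\to0$. We claim that, for fixed $k\neq0$ and $M$,
\begin{equation}
S_k(t)=e^{ik\omega t}\Lambda(kt/\tau)+o(1)\qquad\text{uniformly for }|t|\le L^M.
\label{claim}
\end{equation}
It is enough to check this along sequences $(L,t)$ for which $|t|/\tau$ either stays bounded or tends to infinity. In the bounded case Eq.~(\ref{gaps}) gives
\begin{equation}
(E_{n+k}-E_n)t=k\omega t+\frac{kt}{\tau}\,\frac{n-\nu}\Delta+o(1)
\end{equation}
in the window, and $S_k$ is a Riemann sum for the right side of Eq.~(\ref{claim}).

In the unbounded case $\Lambda(kt/\tau)\to0$ by the Riemann--Lebesgue lemma, and we must show $S_k\to0$. Let $\mathcal E(n)$ be the finite sum in Eq.~(\ref{HR}), with $J$ so large that the remainder is $o(L^{-M})$. We may replace the phase by the smooth function $g(n)=t[\mathcal E(n+k)-\mathcal E(n)]$. Because $\gamma$ is not an integer, no derivative loses its leading term. For each fixed $r\geq1$ we therefore have, in the window,
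\begin{equation}
|g^{(r)}(n)|\asymp\lambda_r,\qquad\lambda_r=|t|\,\omega\,\nu^{-r}.
\end{equation}
The weights $|F_n|^2$ have total variation $O(1/\Delta)$. By partial summation it suffices to prove that $\Sigma=\sum_{n\in I}e^{ig(n)}$ is $o(\Delta)$, uniformly over subintervals $I$ of the window.

Two classical estimates apply \cite{vdC}. The Kusmin--Landau inequality gives $\Sigma=O(1/\lambda_1)$ if $g'$ is monotone, $|g'|\asymp\lambda_1$ and $|g'|\le\pi$. For $r\ge2$, $|g^{(r)}|\asymp\lambda_r$ and $|I|=O(\Delta)$, van der Corput's inequality gives
\begin{equation}
\frac{\Sigma}{\Delta}=O\!\left(\lambda_r^{\beta}+\Delta^{-2^{2-r}}\lambda_r^{-\beta}\right),\qquad\beta=\frac1{2^r-2}.
\label{vdC}
\end{equation}
Choose the least $r\ge1$ with $\lambda_r\le\epsilon$. It is bounded in terms of $M$, since $\epsilon\ge\nu^{-1/2}$. If $r=1$, the first estimate gives $\Sigma/\Delta=O(1/(\lambda_1\Delta))=O(\tau/|t|)\to0$. If $r\ge2$, minimality gives $\lambda_r>\epsilon/\nu$, that is, $\Delta^2\lambda_r>1/\epsilon$. As $2^{2-r}\ge2\beta$, Eq.~(\ref{vdC}) then gives $\Sigma/\Delta=O(\epsilon^\beta)\to0$. This proves Eq.~(\ref{claim}).

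Equation (\ref{tail}) allows us to sum over $k$. Moreover, replacing $f$ by another normalized profile $\tilde f$ changes $D$ and $\Lambda$ by at most $2\|f-\tilde f\|$ everywhere. The assumptions of smoothness and compact support can therefore be dropped, and we reach the third statement.

(III) \emph{For any normalized profile $f$, any width with $L^{-(d-1)/2}\ll w\ll L$, and any $M$,}
\begin{equation}
\lim_{L\to\infty}\ \sup_{|t|\le L^M}\Big|D(t)-\kappa_d-\sum_{k\ne0}\xi_k\,e^{ik\omega t}\Lambda(kt/\tau)\Big|=0 .
\label{III}
\end{equation}
\emph{In particular $D(t)\to\kappa_d$ whenever $\tau\ll t\le L^M$.}

For $t\ll\tau$ the formula reduces to $D=Z(\omega t)+o(1)$, so the fermion only acquires a phase. This phase follows the position of the boson on its orbit. On the time scale $\tau\asymp L^{2-d}/w$ the packet spreads around the orbit, and only the mean of the phase remains. Some upper limit on $t$ is unavoidable, because $D$ is almost periodic and eventually returns close to $1$.

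Narrower packets do revive, by the usual mechanism of a locally quadratic spectrum \cite{revival}. Suppose that Eq.~(\ref{packet}) holds with $\Delta^2/\nu\to b<\infty$, and put $\eta=\omega_{\nu+1}-\omega_\nu$. By Eq.~(\ref{HR}), the second differences of $\omega_n$ near $\nu$ are $(\gamma-2+o(1))\eta/\nu$. Hence, for $j=O(\sqrt\nu)$,
\begin{equation}
\omega_{\nu+j}=\omega+\eta\left[j-\frac{j^2}{(d+1)\nu}+o(1)\right].
\end{equation}
Let $t_*$ be the multiple of $2\pi/\omega$ nearest to $2\pi/\eta$. Then $t_*\asymp L^2$, $t_*/\tau\asymp\Delta\to\infty$ and $\eta t_*=2\pi+O(1/\nu)$. Modulo $2\pi$, the phase in $S_k(t_*)$ is $-2\pi k(n-\nu)^2/((d+1)\nu)+o(1)$. Equations (\ref{tail}) and (\ref{Sk}), with the same approximation of $f$ as before, give the fourth statement.

(IV) \emph{For the packets (\ref{packet}) with $\Delta^2/\nu\to b<\infty$,}
\begin{equation}
D(t_*)\longrightarrow\int|f(x)|^2\,Z\!\left(-\frac{2\pi b\,x^2}{d+1}\right)\dd x .
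\end{equation}
\emph{In particular, if $w\ll L^{-(d-1)/2}$, the coherence revives completely: $D(t_*)\to1$.}

For any finite $b$, a profile concentrated near $x=0$ makes this limit close to $1$, whereas Eq.~(\ref{III}) would give $\kappa_d<1$. So the lower bound on the width in (III) cannot be relaxed.

As an example we take the superpotential of Ref.~\cite{SSS}, which is $Cx^2/\sqrt2$ in units $m=\hbar=1$. Up to a factor $2$ in the unit of time, this is our model with
\begin{equation}
W=Cx^2,\qquad H_\pm=P^2+C^2x^4\pm2Cx .
\end{equation}
The dilation $x\to C^{-1/3}x$ turns $H_\pm$ into $C^{2/3}$ times its value at $C=1$. Thus $C$ only sets the units of length and time, and no choice of $C$ makes the anharmonic terms small.

The classical orbit is $y=\mathrm{cn}(2K\theta/\pi)$ with modulus $1/\sqrt2$, where $K=\Gamma(1/4)^2/(4\sqrt\pi)$ and $\Omega=\sqrt2\pi/K$. The Fourier series of $\mathrm{cn}$ and $\mathrm{sn}^2$ at nome $e^{-\pi}$ \cite{DLMF} give
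\begin{equation}
\kappa_2=\frac{\pi}{2K^2}=\frac{8\pi^2}{\Gamma(1/4)^4}\approx0.457,\qquad
\xi_k=\begin{cases}
\pi\kappa_2\,k/\cosh(\pi k/2),&k\text{ odd},\\[2pt]
\pi\kappa_2\,k/\sinh(\pi k/2),&k\ne0\text{ even}.
\end{cases}
\end{equation}
For a Gaussian packet with position variance $w^2$ we have $\Lambda(s)=e^{-s^2/2}$ and $\tau\sim1/(\Omega Cw)$. Equation (\ref{III}) becomes
\begin{align}
D(t)=\kappa_2\Big[1&+2\pi\sum_{k=2,4,\dots}\frac{k\cos k\omega t}{\sinh(\pi k/2)}\,e^{-k^2t^2/2\tau^2}\notag\\
&+2\pi i\sum_{k=1,3,\dots}\frac{k\sin k\omega t}{\cosh(\pi k/2)}\,e^{-k^2t^2/2\tau^2}\Big]+o(1).
\end{align}
The decoherence of these packets is neither periodic nor complete.

The superselection rule also fails at low excitation in this example. If $\rho$ commutes with $H_-$, Eq.~(\ref{I}) gives $\overline D=\sum p_nO_{nn}^2$. The numbers $O_{nn}=C\langle\psi_n|x^2|\psi_n\rangle/\sqrt{E_n}$ are positive, independent of $C$, and converge to $\kappa_2$. So $\overline D$ exceeds one positive constant for all Gibbs states of $H_-$, at every temperature and coupling. The simplest model that obeys the rule is $W=Cx^3$, for which $\overline D=0$ in every state by parity.

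We close with two remarks. 1. Adding more bosons does not by itself remove the surviving coherence, as Mazur's argument \cite{Mazur} shows when applied to the supercharge. Take any number of bosons $x_j$ and fermions $\alpha_j$, with $Q=\sum_j\alpha_j^\dagger(\partial_j+\partial_jU)$ and $H=\{Q,Q^\dagger\}$, where $U$ is a real polynomial for which $H$ has discrete spectrum. Let $\rho=\sum p_n|\psi_n\rangle\langle\psi_n|$ be a mixture of zero-fermion eigenstates with finite, nonzero mean energy. For a real unit vector $\mathbf e$ put $\alpha^\dagger=\sum_j\mathbf e_j\alpha_j^\dagger$. The decoherence factor between $|0\rangle$ and $\alpha^\dagger|0\rangle$ has the mean $\overline D=\sum p_n\|\Pi_n\alpha^\dagger\psi_n\|^2$, where $\Pi_n$ projects on the eigenspace of $H$ at $E_n$. This eigenspace contains $Q\psi_n$, which has norm $\sqrt{E_n}$, and $\mathrm{Re}\langle\alpha^\dagger\psi_n|Q\psi_n\rangle=\langle\psi_n|\mathbf e\cdot\nabla U|\psi_n\rangle$. The Cauchy--Schwarz inequality yields
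\begin{equation}
\overline D\ge\frac{\langle\mathbf e\cdot\nabla U\rangle_\rho^2}{\langle H\rangle_\rho},
\end{equation}
whatever the number of degrees of freedom.

2. The equivalence in (II) is a statement about polynomial superpotentials in one dimension, where the parity of the leading term controls both the zero mode and the mean of $Z$. We do not claim it for general superpotentials or for field theories. With many degrees of freedom we have only the lower bound above, and it remains open when unbroken SUSY leads to complete decoherence there.

\end{document}
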